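\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Cov}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Wasserstein stability for covariance-preconditioned Fokker--Planck equations with nonlinear forward models}
\author{Claude}
\date{Autonomous unpublished manuscript}

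\begin{document}
\maketitle

\begin{abstract}
We prove Wasserstein stability estimates for the mean field PDE of the ensemble Langevin sampler with a non-convex potential of bounded Hessian.
If the potential is strongly convex at large distances, then at every positive temperature the distance between two solutions is at most an exponentially decaying multiple of their initial distance.
Under a logarithmic Sobolev inequality alone, this holds for compactly supported data, with the spectral gap as exponent.
For general data we compute the optimal exponent when the potential is asymptotically homogeneous, and we show that it can be negative.
We also treat the noiseless equation for strongly convex potentials, and we find the best stability constant for linear forward models up to a universal factor.
\end{abstract}

\section{Introduction}

We study the dependence on the initial condition of the solutions to
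\begin{equation}\label{eq:pde}
\partial_t f=\nabla\cdot\Big(\Cov(f_t)\big(f\,\nabla\Phi+\sigma\nabla f\big)\Big),\qquad u\in\R^d,\quad t\ge0 .
\end{equation}
Here $\sigma\ge0$, $\Cov(f)$ is the covariance matrix of $f$, and $\Phi$ is a potential. The motivating example is the regularized misfit
\[
\Phi(u)=\tfrac12\big|\Gamma^{-1/2}(y-\mathcal G(u))\big|^2+\tfrac12\big|\Gamma_0^{-1/2}u\big|^2
\]
of a Bayesian inverse problem with forward model $\mathcal G$ and data $y$.
For \emph{linear} $\mathcal G$, Carrillo and Vaes~\cite{CV} proved that two solutions with nondegenerate covariances satisfy
\begin{equation}\label{eq:main}
W_2(f^1_t,f^2_t)\le K\,\gamma(t)\,W_2(f^1_0,f^2_0).
\end{equation}
The constant $K$ depends on the initial data only through their first two moments, and $\gamma(t)$ is of order $\e^{-\sigma t}$ if $\sigma>0$ and $(1+t)^{-1/2}$ if $\sigma=0$.
Their proof uses a closed system of equations for these moments, which is not available for nonlinear $\mathcal G$.

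We extend \eqref{eq:main} to nonlinear forward models.
Let $\sigma>0$, and suppose that $\nabla^2\Phi$ is bounded and that the equilibrium $\pi\propto\e^{-\Phi/\sigma}$ satisfies a logarithmic Sobolev inequality.
Let $\sigma\lambda_1$ be the spectral gap of the linear equation obtained by replacing $\Cov(f_t)$ with $\Cov(\pi)$.
Our main results, Theorems~\ref{thm:main} and~\ref{thm:sharp}, give the following.
\begin{itemize}
\item If $\Phi$ is strongly convex at large distances, then \eqref{eq:main} holds with $\gamma(t)=\e^{-\lambda\sigma t}$, where $\lambda>0$ does not depend on the data. There is no restriction on $\sigma$ or on the size of the non-convexity. This covers every bounded $\mathcal G$ with two bounded derivatives.
\item With no further assumption on $\Phi$, the estimate holds with $\lambda=\lambda_1$ for compactly supported data, with $K$ depending also on the size of the supports. This is a case of a weighted estimate in which $\lambda_1$ is optimal.
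\item If $\nabla^2\Phi$ converges uniformly along rays, then the supremum of the valid exponents in \eqref{eq:main} is exactly $\min(\lambda_1,\lambda_\infty)$, where $\lambda_\infty$ is an explicit eigenvalue of the Hessian at infinity. It can be negative. Hence \eqref{eq:main} does not extend to all potentials for which solutions converge exponentially to equilibrium.
\end{itemize}
We also prove \eqref{eq:main} with $\gamma(t)=(1+t)^{-1/2}$ when $\sigma=0$, $\Phi$ is strongly convex and the data have compact support.
Finally, in the linear setting of~\cite{CV}, we determine the best value of $K\gamma(t)$, in the affine-invariant norm, up to a universal factor.

Equation~\eqref{eq:pde} was introduced in~\cite{GHLS} as the mean field description of an ensemble of Langevin diffusions preconditioned by their empirical covariance. The limit was justified in~\cite{DL,Vaes}.
For linear $\mathcal G$ the drift can be computed without derivatives. For nonlinear $\mathcal G$ the derivative-free algorithm has a different limit, which we do not consider.
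For Gaussian targets, Burger, Erbar, Hoffmann, Matthes and Schlichting~\cite{BEHMS} improved the prefactor in the convergence to equilibrium and proved a stability estimate for the normalized shapes of the solutions.
For non-Gaussian targets, exponential convergence to equilibrium was proved by Ringh and Sharma~\cite{RS} for Lipschitz perturbations of quadratic potentials, by Ekren and Feng~\cite{EF} for strongly convex potentials, and by Tan and Chen~\cite{TC} for Lipschitz gradients under a logarithmic Sobolev or Poincar\'e inequality.
These three works compare one solution with $\pi$. We know of no earlier estimate of the form~\eqref{eq:main}, with $\gamma(t)\to0$, for a non-quadratic potential.
In the noiseless case, algebraic convergence rates for a related particle system are given in~\cite{Weissmann}.

Without convexity, \eqref{eq:main} is delicate even when the preconditioner is constant.
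Eberle~\cite{Eberle} proved its analogue in $W_1$.
In $W_2$, Wang~\cite{WangNeg} treated ultracontractive semigroups, which require superquadratic potentials, and Monmarch\'e~\cite{Mon23} treated high temperatures.
Monmarch\'e~\cite[Section~6]{Mon26} asks whether contraction breaks down at low temperature.
Proposition~\ref{prop:far} below shows that it does not, in $W_2$, for potentials of bounded Hessian that are strongly convex at large distances.

Our proof has two parts.
First we regard the covariance as a given curve and prove gradient estimates for the resulting linear equation.
On bounded sets, direct and reverse hypercontractivity give the exponent $\lambda_1$, and a Lyapunov function carries the estimate to infinity.
When the potential is only convex at large distances, we use instead a Poincar\'e inequality for the transition kernels that is uniform in time and in the starting point.
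Then we compare two different covariance curves.
All the linear equations preserve $\pi$, so the error carries a factor equal to the square root of the relative Fisher information.
This factor is integrable in time, and the nonlinearity therefore costs nothing in the exponent.

Section~\ref{sec:prelim} contains the assumptions and the a priori bounds.
The stability estimates and their sharpness are proved in Section~\ref{sec:stab}.
Section~\ref{sec:compl} deals with $\sigma=0$ and with linear forward models.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:compl} we take $\sigma>0$.
After the change of variables $u\mapsto\Cov(\pi)^{-1/2}u$, $t\mapsto\sigma t$, we may assume that
\[
\sigma=1,\qquad \pi=\e^{-V}\dd u,\qquad \Cov(\pi)=I .
\]
To return to the original variables, replace $t$ by $\sigma t$ and modify the constants.
By a solution of~\eqref{eq:pde} we mean the law $f_t$ of a solution, continuous in $L^2$, of
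\begin{equation}\label{eq:sde}
\dd X_t=-C(t)\nabla V(X_t)\,\dd t+\sqrt{2C(t)}\,\dd B_t
\end{equation}
with $C(t)=\Cov(f_t)$.
Dirac masses are stationary, so the initial covariance must be bounded below. We set
\[
\cK(m,M)=\Big\{f:\ \Cov(f)\succeq m^{-1}I,\ \int|u|^2\,\dd f\le M\Big\}.
\]
We write $|\cdot|$ for the euclidean and operator norms, $|\cdot|_F$ for the Frobenius norm, and $\|g\|_p=(\int |g|^p\dd\pi)^{1/p}$.
The letter $K$ denotes constants that may change from line to line. They never depend on the time variables.

Assumption (A1) below is always in force, while (A2) and (A3) are used only where stated. All three are invariant under linear changes of variables.
\begin{itemize}
\item[(A1)] $V\in C^2$ and $|\nabla^2V|\le L$. For some $c>0$ and all large $|u|$, $V(u)\ge c|u|^2$ and $|\nabla V(u)|\ge c|u|$.
\item[(A2)] For some $\rho,\rho'>0$ and all $u,v$, $\ (\nabla V(u)-\nabla V(v))\cdot(u-v)\ge\rho|u-v|^2-\rho'$.
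\item[(A3)] $\nabla^2V(r\theta)\to H(\theta)$ as $r\to\infty$, uniformly in $|\theta|=1$.
\end{itemize}
Put $\cL=\Delta-\nabla V\cdot\nabla$ and $\bar V=V-\inf V+1$, so that $\bar V$ is comparable to $1+|u|^2$.
The function $w=\e^{\bar V/2}$ satisfies $\cL w=(\frac12\Delta V-\frac14|\nabla V|^2)w\le(K-|u|^2/K)w$.
By~\cite[Theorem~1.2]{CGW}, this inequality and the lower bound on $\nabla^2V$ imply that $\pi$ satisfies the logarithmic Sobolev and Talagrand inequalities.
In particular, $-\cL$ has a spectral gap $\lambda_1>0$ in $L^2(\pi)$.

\begin{remark}
Conversely, a bounded Hessian and a logarithmic Sobolev inequality imply \textup{(A1)}.
The mass of the unit ball centered at $u$ is at most $K\e^{-|u|^2/K}$ by Gaussian concentration, and at least $\e^{-V(u)}/K$ by Jensen's inequality, so $V$ grows quadratically.
Testing the inequality with $\chi(\cdot-u)\e^{V/2}$, for a fixed bump function $\chi$, then gives $|u|^2\le K(1+|\nabla V(u)|^2)$.
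\end{remark}

Under (A3), integration along rays shows that $r^{-2}V(r\,\cdot)$ converges to a $2$-homogeneous function $V_\infty$, in $C^1_{\rm loc}(\R^d)$ and in $C^2_{\rm loc}(\R^d\setminus\{0\})$. On the unit sphere,
\[
2V_\infty(\theta)=\theta\cdot H(\theta)\theta,\qquad\nabla V_\infty(\theta)=H(\theta)\theta,\qquad\nabla^2V_\infty(\theta)=H(\theta).
\]
We define
\begin{equation}\label{eq:linf}
\lambda_\infty=\min\big\{\lambda_{\min}(H(\theta)):\ |\theta|=1,\ \theta\text{ is an eigenvector of }H(\theta)\big\}.
\end{equation}
The directions in~\eqref{eq:linf} are the critical points of $V_\infty$ on the sphere, so they form a nonempty compact set.

For a \emph{given} $C^1$ curve $C(t)$ of positive definite matrices, let $P_{s,t}$ be the transition operators of~\eqref{eq:sde}.
The generator is $\cL_t\varphi=\e^{V}\nabla\cdot(\e^{-V}C(t)\nabla\varphi)$, and the Jacobian $J_{s,t}$ of the flow solves
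$\partial_tJ_{s,t}=-C(t)\nabla^2V(X_t)J_{s,t}$ with $J_{s,s}=I$.
We write $\Var_{s,t}\varphi=P_{s,t}\varphi^2-(P_{s,t}\varphi)^2$.
The following facts are classical for constant $C$, and they are proved in Appendix~\ref{sec:app}.

\begin{lemma}[Basic estimates for the linear equation]\label{lem:basic}
Suppose that $a^{-1}I\preceq C(t)\preceq aI$. Then $\pi$ is invariant.
The following hold for $\varphi\in C^1_b$ and bounded continuous $g\ge0$, with constants depending only on $V$ and $a$.
\begin{itemize}
\item[(i)] $\nabla P_{s,t}\varphi(x)=\E[J_{s,t}^T\nabla\varphi(X_t)\mid X_s=x]$, and $|\nabla P_{s,t}\varphi|\le\e^{aL(t-s)}P_{s,t}|\nabla\varphi|$.
\item[(ii)] For $s\le r\le t$,
\[
\Var_{s,r}(P_{r,t}\varphi)=2\int_s^rP_{s,q}\big(\nabla P_{q,t}\varphi\cdot C(q)\nabla P_{q,t}\varphi\big)\,\dd q .
\]
Moreover $\Var_{s,t}\varphi\le K\e^{K(t-s)}P_{s,t}|\nabla\varphi|^2$ and $|\nabla P_{s,s+1}\varphi|^2\le K\Var_{s,s+1}\varphi$.
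\item[(iii)] For $p>1$ and $t\ge s+1$, $\ (P_{s,t}g(y))^p\le\e^{K_p|x-y|^2}P_{s,t}g^p(x)$.
\item[(iv)] There is $T\ge1$ such that $\|P_{s,t}g\|_2\le\|g\|_{3/2}$ and $\|P_{s,t}g\|_{-1}\ge\|g\|_{6/7}$ when $t-s\ge T$. In the second inequality we assume $\inf g>0$.
\item[(v)] $\Var_\pi(P_{s,t}\varphi)\le\exp\big(-2\lambda_1\int_s^t\lambda_{\min}(C(r))\,\dd r\big)\Var_\pi\varphi$.
\item[(vi)] For any initial law and $t>0$, the law $f_t$ of $X_t$ has a density in $W^{1,1}$, and $\|\nabla\log f_t\|_{L^4(f_t)}\le K(1\wedge t)^{-1/2}$.
\end{itemize}
\end{lemma}

We use two known facts about $W_2$. The first, from~\cite[Section~3.2]{CV}, is
\begin{equation}\label{eq:sqrt}
\big|\Cov(f)^{1/2}-\Cov(g)^{1/2}\big|_F\le\sqrt2\,W_2(f,g).
\end{equation}
In particular, $\Cov$ is Lipschitz on sets with bounded second moments. The second underlies Kuwada's duality~\cite{Kuwada}.

\begin{lemma}[From test functions to the Wasserstein distance]\label{lem:dual}
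Let $(\nu_r)_{r_0\le r\le r_1}$ be a weakly continuous curve in $\mathcal P_2(\R^d)$ and let $\beta$ be integrable.
Suppose that, for every $\varphi\in C_c^\infty$, the map $r\mapsto\int\varphi\,\dd\nu_r$ is absolutely continuous and its derivative is bounded in modulus by $\beta(r)\|\nabla\varphi\|_{L^2(\nu_r)}$.
Then $W_2(\nu_{r_0},\nu_{r_1})\le\int_{r_0}^{r_1}\beta$.
\end{lemma}
\begin{proof}
By the Riesz representation theorem, $\nu_r$ solves a continuity equation whose velocity has $L^2(\nu_r)$ norm at most $\beta(r)$. Now apply~\cite[Theorem~8.3.1]{AGS}.
\end{proof}

Let $\mathcal A(a)$ be the set of $C^1$ curves with $a^{-1}I\preceq C(t)\preceq aI$ and $|C(t)-I|\le a\e^{-t/a}$ for $t\ge0$.
For finite initial entropy, the covariance bounds in the next result are known~\cite{EF,TC}, and our proof follows those works for $t\ge1$.
We need bounds that depend only on two moments.

\begin{proposition}[A priori bounds]\label{prop:apriori}
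For $f_0\in\cK(m,M)$ there is a unique global solution.
There are $a$ and $K$, depending only on $V,m,M$, such that $t\mapsto\Cov(f_t)$ belongs to $\mathcal A(a)$ and $\int|u|^2\dd f_t\le K$.
Moreover, $z_t=\nabla\log(f_t/\pi)$ satisfies
\begin{equation}\label{eq:fisher}
\|z_t\|_{L^2(f_t)}\le Kt^{-1/2}\quad(t\le1),\qquad
\int_n^{n+1}\|z_t\|^2_{L^2(f_t)}\,\dd t\le K\e^{-n/K}\quad(n\ge1).
\end{equation}
\end{proposition}
\begin{proof}
Local existence and uniqueness follow from~\eqref{eq:sqrt} by Picard iteration in $L^2$.
It\^o's formula gives $\frac{\dd}{\dd t}\E\bar V(X_t)\le L\tr C\le K\,\E\bar V(X_t)$, so the solution is global.
With $A=\E[\nabla V(X_t)(X_t-\E X_t)^T]$ we have
\[
\dot C=2C-CA-A^TC,\qquad \frac{\dd}{\dd t}\log\det C=2d-2\tr A\ge-2L\tr C .
\]
Thus $C$ is bounded above and below on bounded time intervals, with constants that are uniform over $\cK(m,M)$.
Lemma~\ref{lem:basic}(vi) now gives the first bound in~\eqref{eq:fisher}.
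By the logarithmic Sobolev inequality, the relative entropy $\cH(t)=\int\log(f_t/\pi)\,\dd f_t$ satisfies $\cH(1)\le K$.

For $t\ge1$ we have the dissipation identity $\dot\cH=-\int z_t\cdot Cz_t\,\dd f_t$; see~\cite[Section~3]{TC}.
Hence $\cH(t)\le K$, and the second moments are bounded by Talagrand's inequality.
Gaussians maximize the entropy at fixed covariance, so $\cH\ge-K-\frac12\log\det C$. It follows that $C\succeq I/K$.
The logarithmic Sobolev inequality then gives $\cH(t)\le K\e^{-t/K}$.
This implies the second bound in~\eqref{eq:fisher}, as well as $|C(t)-I|\le KW_2(f_t,\pi)\le K\e^{-t/K}$.
\end{proof}

\section{Stability in Wasserstein distance}\label{sec:stab}

\subsection{Gradient estimates for the linear Fokker--Planck equation}

The goal of this subsection is the estimate
\begin{equation}\label{eq:grad}
|\nabla P_{s,t}\varphi(x)|^2\le K\,\omega(x)\,\e^{-2\lambda(t-s)}\,P_{s,t}|\nabla\varphi|^2(x),\qquad 0\le s\le t,\quad\varphi\in C^1_b,
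\end{equation}
for suitable exponents $\lambda$ and weights $\omega\ge1$. Here $C\in\mathcal A(a)$, and $K$ depends on the curve $C$ only through $a$.
We write $\kappa(u)=\lambda_{\min}(\nabla^2V(u))$.

\begin{proposition}[A criterion at infinity]\label{prop:lyap}
Let $\lambda\le\lambda_1$. Suppose that $\omega\in C^2$, $\omega\ge1$, and that for $|u|\ge R$
\begin{equation}\label{eq:lyap}
\cL\omega\le2(\kappa-\lambda)\,\omega,\qquad|\nabla^2\omega|+|\nabla V|\,|\nabla\omega|\le K\omega .
\end{equation}
Then \eqref{eq:grad} holds.
\end{proposition}

Feynman--Kac weights of this kind are used in~\cite{Mon23,Mon26}, where they have to control the non-convex region too.
Here that region is handled by the following lemma, a local counterpart of the ultracontractivity argument in~\cite{WangNeg}.

\begin{lemma}[The spectral gap governs bounded sets]\label{lem:local}
For every $R$, \eqref{eq:grad} holds on $\{|x|\le R\}$ with $\lambda=\lambda_1$, $\omega=1$ and a constant depending on $R$.
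\end{lemma}
\begin{proof}
Roman numerals refer to Lemma~\ref{lem:basic}. By (i), we may assume $t-s\ge T+2$, with $T$ as in (iv).
Integrating (iii) against $\pi$ over the unit ball gives $P_{s,s+1}g(x)\le K\|g\|_2$ for $|x|\le R$.
Combining this with (i), and then using (ii) and the invariance of $\pi$, we find
\[
|\nabla P_{s,t}\varphi(x)|^2\le K\|\nabla P_{s+1,t}\varphi\|_2^2\le K\Var_\pi(P_{s+2,t}\varphi).
\]
Since $|C-I|$ is integrable, (v) bounds the last variance by $K\e^{-2\lambda_1(t-s)}\Var_\pi(P_{t-T,t}\varphi)$.
By the Poincar\'e inequality, (i) and (iv),
\[
\Var_\pi(P_{t-T,t}\varphi)\le K\big\|P_{t-T,t}|\nabla\varphi|\big\|_2^2\le K\|\nabla\varphi\|_{3/2}^2 .
\]
It remains to bound this norm by $P_{s,t}|\nabla\varphi|^2(x)$.
Let $g=|\nabla\varphi|^{7/4}+\eps$. By the second inequality in (iv), and by (iii) with $p=8/7$,
\[
\|g\|_{6/7}\le\|P_{s,t}g\|_{-1}\le K\sup_{|y|\le1}P_{s,t}g(y)\le K\big(P_{s,t}g^{8/7}(x)\big)^{7/8}.
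\]
Letting $\eps\to0$ gives $\|\nabla\varphi\|_{3/2}^2\le KP_{s,t}|\nabla\varphi|^2(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
By Lemma~\ref{lem:local} we may assume $X_s=x$ with $|x|>R$. Let $\tau=t\wedge\inf\{r\ge s:|X_r|\le R\}$.
The equation for the Jacobian gives
\[
|J_{s,\tau}|^2\le\exp\Big(\int_s^\tau\big(-2\kappa(X_r)+2L|C(r)-I|\big)\dd r\Big).
\]
By~\eqref{eq:lyap}, $\cL_r\omega\le(2\kappa-2\lambda+K|C(r)-I|)\,\omega$ outside the ball. Therefore
\[
\omega(X_{r\wedge\tau})\exp\Big(\int_s^{r\wedge\tau}\big(2\lambda-2\kappa(X_q)-K|C(q)-I|\big)\dd q\Big)
\]
is a nonnegative supermartingale. As $\omega\ge1$ and $|C-I|$ is integrable, we obtain
\[
\E\big[|J_{s,\tau}|^2\e^{2\lambda(\tau-s)}\big]\le K\omega(x).
\]
Lemma~\ref{lem:basic}(i) and the strong Markov property give $\nabla P_{s,t}\varphi(x)=\E[J_{s,\tau}^T\nabla P_{\tau,t}\varphi(X_\tau)]$.
Either $\tau=t$ or $|X_\tau|=R$. In both cases, by Lemma~\ref{lem:local} and since $\lambda\le\lambda_1$,
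\[
|\nabla P_{\tau,t}\varphi(X_\tau)|^2\le K\e^{-2\lambda(t-\tau)}P_{\tau,t}|\nabla\varphi|^2(X_\tau).
\]
The Cauchy--Schwarz inequality and the strong Markov property now give~\eqref{eq:grad}.
\end{proof}

Under (A2), the Hessian may have negative eigenvalues arbitrarily far from the origin, and we argue differently.
Step~2 below is a variant of an argument of Chen, Chewi and Niles-Weed~\cite{CCN} for mixtures.
Step~3 passes from an integral bound to exponential decay, in the spirit of Datko's theorem~\cite{Datko}.

\begin{proposition}[Convexity at large distances]\label{prop:far}
Under \textup{(A2)}, \eqref{eq:grad} holds with $\omega=1$ and some $\lambda>0$ depending only on $V$.
\end{proposition}
\begin{proof}
Note that $\rho\le L$. Choose $s_0$, depending on $a$, such that $|C(r)-I|\le\rho/(2L)\le1/2$ for $r\ge s_0$.
By Lemma~\ref{lem:basic}(i) on $[0,s_0]$, it suffices to consider $s\ge s_0$.
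Then Lemma~\ref{lem:basic} applies with $a=2$, so all the constants below depend only on $V$. Moreover
\begin{equation}\label{eq:diss}
(u-v)\cdot C(r)(\nabla V(u)-\nabla V(v))\ge\tfrac\rho2|u-v|^2-\rho' .
\end{equation}

\emph{Step 1: concentration and a Harnack inequality.}
Let $X,X'$ be independent solutions started from $x$ at time $s$. Put $Z=X-X'$ and $\eta=\rho/24$.
By~\eqref{eq:diss}, the drift of $\e^{\eta|Z|^2}$ is at most
\[
\eta\,\e^{\eta|Z|^2}\big(-\rho|Z|^2+12\eta|Z|^2+2\rho'+6d\big)\le K-\e^{\eta|Z|^2}.
\]
After localization, this gives
\begin{equation}\label{eq:conc}
\sup_{r\ge s}\E\,\e^{\eta|X_r-X'_r|^2}\le K .
\end{equation}
Next, by~\eqref{eq:diss}, two solutions started from $v,v'$ and driven by the same Brownian motion are, after a time $T-1$, at squared distance at most $\e^{-\rho(T-1)}|v-v'|^2+2\rho'/\rho$.
Apply Lemma~\ref{lem:basic}(iii) with $p=2$ on the following unit interval, take square roots and expectations, and use Jensen's inequality.
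For a sufficiently large $T$, depending only on $V$, any $Q=P_{t-T,t}$ with $t-T\ge s_0$ satisfies
\begin{equation}\label{eq:harnack}
(Qg(v'))^2\le K\e^{\eta|v-v'|^2}Qg^2(v),\qquad g\ge0 .
\end{equation}

\emph{Step 2: a uniform Poincar\'e inequality.}
We claim that
\begin{equation}\label{eq:poinc}
\Var_{s,t}\varphi(x)\le K_*P_{s,t}|\nabla\varphi|^2(x)\qquad\text{for all }x\text{ and all }s_0\le s\le t .
\end{equation}
For $t-s\le T$ this is Lemma~\ref{lem:basic}(ii).
Otherwise let $\nu=P_{s,t-T}(x,\cdot)$, $F=\Var_{t-T,t}\varphi$ and $\Theta(v)=\int\e^{\eta|v-v'|^2}\nu(\dd v')$.
For every $v$, \eqref{eq:harnack} with $g=|\varphi-Q\varphi(v)|$ gives
\[
\Var_\nu(Q\varphi)\le\int\big(Q\varphi(v')-Q\varphi(v)\big)^2\nu(\dd v')\le K\,\Theta(v)F(v).
\]
Divide by $\Theta(v)$ and integrate against $\nu$.
Jensen's inequality and~\eqref{eq:conc} give $\int\Theta^{-1}\dd\nu\ge(\int\Theta\,\dd\nu)^{-1}\ge1/K$, so $\Var_\nu(Q\varphi)\le K\int F\,\dd\nu$. Hence
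\[
\Var_{s,t}\varphi(x)=\int F\,\dd\nu+\Var_\nu(Q\varphi)\le K\int F\,\dd\nu\le K\int Q|\nabla\varphi|^2\,\dd\nu ,
\]
which is~\eqref{eq:poinc}.

\emph{Step 3: exponential decay.}
By Lemma~\ref{lem:basic}(i) we may assume $t\ge s+1$. Let $\Psi(r)=\Var_{s,r}(P_{r,t}\varphi)(x)$.
Since $2C\succeq I$, Lemma~\ref{lem:basic}(ii) and~\eqref{eq:poinc} give
\[
\Psi'(r)\ge P_{s,r}|\nabla P_{r,t}\varphi|^2(x)\ge\Psi(r)/K_* .
\]
Using Lemma~\ref{lem:basic}(ii) and~\eqref{eq:poinc} once more,
\[
|\nabla P_{s,t}\varphi(x)|^2\le K\Psi(s+1)\le K\e^{-(t-s)/K_*}\Psi(t)\le K\e^{-(t-s)/K_*}P_{s,t}|\nabla\varphi|^2(x).
\]
This is~\eqref{eq:grad} with $\lambda=1/(2K_*)$.
\end{proof}

\begin{remark}
This proof does not use the normalization $\Cov(\pi)=I$, and \textup{(A2)} is preserved when $V$ is multiplied by a positive constant.
Taking $C\equiv I$ and using~\eqref{eq:first} below, we see that the ordinary Langevin semigroup satisfies $W_2(\mu P_t,\nu P_t)\le K\e^{-\lambda t}W_2(\mu,\nu)$ at every temperature, with temperature-dependent $K$ and $\lambda>0$.
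\end{remark}

\subsection{Stability for the mean field equation}

We call $\lambda\in\R$ a \emph{stability exponent} if, for all $m$ and $M$, there is $K=K(V,\lambda,m,M)$ such that
\begin{equation}\label{eq:stab}
W_2(f^1_t,f^2_t)\le K\e^{-\lambda t}\,W_2(f^1_0,f^2_0)\qquad\text{for all }t\ge0\text{ and }f_0^1,f_0^2\in\cK(m,M).
\end{equation}

\begin{theorem}[Stability for nonlinear forward models]\label{thm:main}
Assume \textup{(A1)}.
\begin{itemize}
\item[(a)] Under \textup{(A2)}, there is a stability exponent $\lambda>0$.
\item[(b)] If $\nabla^2V\succeq\kappa_0I$ outside a ball, with $\kappa_0\in\R$, then $\min(\lambda_1,\kappa_0)$ is a stability exponent.
\item[(c)] Under \textup{(A3)}, every $\lambda$ with $\lambda\le\lambda_1$ and $\lambda<\lambda_\infty$ is a stability exponent.
\item[(d)] There is an integer $N=N(V)\ge1$ such that, if $f_0^i\in\cK(m,M)$ and $\int|u|^{8N}\dd f^i_0\le M$ for $i=1,2$, then
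\begin{equation}\label{eq:weighted}
W_2(f^1_t,f^2_t)\le K\e^{-\lambda_1t}\inf_{Y^1\sim f_0^1,\ Y^2\sim f_0^2}\Big(\E\big[(1+|Y^1|+|Y^2|)^{2N}|Y^1-Y^2|^2\big]\Big)^{1/2},
\end{equation}
with $K=K(V,m,M)$. In particular, for data supported in a ball, \eqref{eq:stab} holds with $\lambda=\lambda_1$ and with $K$ depending also on the radius.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: choice of the weight.}
We check~\eqref{eq:grad} in each case.
For (a) it is Proposition~\ref{prop:far}. For (b), apply Proposition~\ref{prop:lyap} with $\omega=1$.

For (c), let $\omega=\e^{bg}$, where $b>0$ and $g\ge0$ is a $C^2$ function equal to $V/|u|^2$ outside a ball.
Then $g$ is bounded, $\nabla g=O(|u|^{-1})$ and $\nabla^2g=O(|u|^{-2})$.
So $\omega$ is bounded and satisfies the second condition in~\eqref{eq:lyap}.
At $u=r\theta$, as $r\to\infty$,
\[
\nabla V\cdot\nabla g=\frac{|\nabla V|^2}{|u|^2}-\frac{2V\,u\cdot\nabla V}{|u|^4}\longrightarrow|H(\theta)\theta|^2-(\theta\cdot H(\theta)\theta)^2=:D(\theta).
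\]
Thus $\cL\omega/\omega\to-bD(\theta)$ and $\kappa(r\theta)\to\lambda_{\min}(H(\theta))$, uniformly in $\theta$.
The continuous function $D\ge0$ vanishes exactly at the directions in~\eqref{eq:linf}, and there $\lambda_{\min}(H(\theta))>\lambda$.
By compactness, $bD+2\lambda_{\min}(H)>2\lambda$ on the whole sphere when $b$ is large. This gives the first condition in~\eqref{eq:lyap}.

For (d), let $\omega=\bar V^N$. The second condition in~\eqref{eq:lyap} holds because $|\nabla V|^2\le K\bar V$. We have
\begin{equation}\label{eq:power}
\frac{\cL_t\bar V^N}{\bar V^N}=N\left(\frac{\tr(C\nabla^2V)}{\bar V}+(N-1)\frac{\nabla V\cdot C\nabla V}{\bar V^2}-\frac{\nabla V\cdot C\nabla V}{\bar V}\right).
\end{equation}
The first two terms tend to zero at infinity, while $c_0=\liminf_{|u|\to\infty}|\nabla V|^2/\bar V$ is positive.
Taking $C=I$ in~\eqref{eq:power}, we see that~\eqref{eq:lyap} holds with $\lambda=\lambda_1$ as soon as $Nc_0>2(L+\lambda_1)$.

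\emph{Step 2: different data, same covariance curve.}
Let $C_i(t)=\Cov(f^i_t)$, which belongs to $\mathcal A(a)$ by Proposition~\ref{prop:apriori}.
Let $P_{s,t}$ be the evolution associated with $C_1$, so that $f_t^1=f_0^1P_{0,t}$.
Given a coupling $(Y^1,Y^2)$ of the data, put $Y_r=(1-r)Y^1+rY^2$ and $\nu_r=\mathrm{Law}(Y_r)P_{0,t}$ for $r\in[0,1]$. By~\eqref{eq:grad},
\[
\Big|\frac{\dd}{\dd r}\int\varphi\,\dd\nu_r\Big|=\big|\E[\nabla P_{0,t}\varphi(Y_r)\cdot(Y^2-Y^1)]\big|
\le K\e^{-\lambda t}\big(\E[\omega(Y_r)|Y^1-Y^2|^2]\big)^{1/2}\|\nabla\varphi\|_{L^2(\nu_r)}.
\]
Let $D_0$ be $W_2(f_0^1,f_0^2)$ in cases (a)--(c), where $\omega$ is bounded, and the infimum in~\eqref{eq:weighted} in case (d).
Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:first}
W_2(f_0^1P_{0,t},f_0^2P_{0,t})\le K\e^{-\lambda t}D_0 .
\end{equation}

\emph{Step 3: same data, different covariance curves.}
The curve $\nu_s=f^2_sP_{s,t}$, $s\in[0,t]$, joins $f_0^2P_{0,t}$ to $f^2_t$. Let $z_s=\nabla\log(f^2_s/\pi)$.
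Both generators are in divergence form with respect to $\pi$, so It\^o's formula and an integration by parts give
\[
\frac{\dd}{\dd s}\int\varphi\,\dd\nu_s=\int\nabla P_{s,t}\varphi\cdot\big(C_1(s)-C_2(s)\big)z_s\,\dd f^2_s .
\]
To justify this, multiply $P_{s,t}\varphi$ by a cutoff $\chi(\cdot/n)$.
The additional terms are at most $Kn^{-1}(1+\|z_s\|_{L^1(f_s^2)})$, and their time integral tends to zero by~\eqref{eq:fisher}.
Set $\beta(s)=\|\omega^{1/2}z_s\|_{L^2(f_s^2)}$.
By~\eqref{eq:grad} and the Cauchy--Schwarz inequality, the derivative is bounded in modulus by
\[
K\e^{-\lambda(t-s)}\,|C_1(s)-C_2(s)|\,\beta(s)\,\|\nabla\varphi\|_{L^2(\nu_s)} .
\]
Since $|C_1(s)-C_2(s)|\le KW_2(f^1_s,f^2_s)$, Lemma~\ref{lem:dual} and~\eqref{eq:first} yield
\[
\e^{\lambda t}W_2(f^1_t,f^2_t)\le KD_0+K\int_0^t\beta(s)\,\e^{\lambda s}W_2(f^1_s,f^2_s)\,\dd s .
\]
By Gr\"onwall's lemma, it only remains to show that $\int_0^\infty\beta\le K$.

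When $\omega$ is bounded, this follows from~\eqref{eq:fisher}.
In case (d), formula~\eqref{eq:power} with exponent $4N$ and $C=C_2$ gives $\cL_s\bar V^{4N}\le K-\bar V^{4N}/K$. Hence $\int\omega^4\dd f_s^2\le K$ for all $s$.
Lemma~\ref{lem:basic}(vi) then gives $\|z_s\|_{L^4(f_s^2)}\le K(1\wedge s)^{-1/2}$. By H\"older's inequality,
\[
\beta(s)\le\|\omega\|_{L^4(f^2_s)}^{1/2}\,\|z_s\|_{L^4(f_s^2)}^{1/2}\,\|z_s\|_{L^2(f_s^2)}^{1/2}.
\]
This is at most $Ks^{-1/2}$ for $s\le1$, and its integral over $[n,n+1]$ is at most $K\e^{-n/K}$ by~\eqref{eq:fisher}.
\end{proof}

For a linear forward model, $\nabla^2V=I$ and $\lambda_1=1$, so part (b) recovers the exponent of~\cite{CV}.

\subsection{Sharpness of the exponents}

\begin{theorem}[Optimal exponent]\label{thm:sharp}
Assume \textup{(A1)}.
\begin{itemize}
\item[(a)] No $\lambda>\lambda_1$ is a stability exponent, and no such $\lambda$ can replace $\lambda_1$ in Theorem~\ref{thm:main}\textup{(d)}.
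\item[(b)] Under \textup{(A3)}, for every $t$, the $W_2$-Lipschitz constant of $f_0\mapsto f_t$ on any neighborhood of $\pi$ is at least $\e^{-\lambda_\infty t}$.
\end{itemize}
Consequently, under \textup{(A3)}, the supremum of the stability exponents is $\min(\lambda_1,\lambda_\infty)$.
\end{theorem}
\begin{proof}
Taking $\kappa_0=-L$ in Theorem~\ref{thm:main}(b) shows that, when $W_2(f_0,\pi)\to0$, we have $\Cov(f_t)\to I$ uniformly on bounded time intervals.

(a) Let $\psi\in C_c^\infty$ and $f^\eps_0=(\mathrm{id}+\eps\nabla\psi)_\sharp\pi$.
For small $\eps>0$, these measures and $\pi$ lie in a fixed class of data, and both distances between $f_0^\eps$ and $\pi$ in Theorem~\ref{thm:main} are $O(\eps)$.
Either estimate with exponent $\lambda$ would therefore give
\[
\Big|\int\psi\,\dd(f^\eps_t-\pi)\Big|\le K_\psi\,\eps\,\e^{-\lambda t}.
\]
Let $P^\eps$ be the evolution associated with $\Cov(f_t^\eps)$.
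By the change of variables formula, $f_0^\eps=h^\eps\pi$, where $(h^\eps-1)/\eps\to-\cL\psi$ uniformly.
Since $\pi$ is invariant for $P^\eps$,
\[
\frac1\eps\int\psi\,\dd(f^\eps_t-\pi)=\int P^\eps_{0,t}\psi\;\frac{h^\eps-1}{\eps}\,\dd\pi
\longrightarrow-\int\e^{t\cL}\psi\;\cL\psi\,\dd\pi=\int_0^\infty\xi\,\e^{-\xi t}\,\varsigma_\psi(\dd\xi),
\]
where $\varsigma_\psi$ is the spectral measure of $\psi$ for $-\cL$.
Letting $t\to\infty$, we see that $\varsigma_\psi((0,\lambda))=0$.
As $C_c^\infty$ is dense in $L^2(\pi)$, it follows that $\lambda\le\lambda_1$.

(b) Let $\theta$ attain the minimum in~\eqref{eq:linf}.
Write $H(\theta)\theta=\mu\theta$, and let $e$ be a unit vector with $H(\theta)e=\lambda_\infty e$.
The flow $\phi_t$ of $-\nabla V_\infty$ satisfies $\phi_t(\theta)=\e^{-\mu t}\theta$ and $D\phi_t(\theta)=\e^{-tH(\theta)}$.
Fix $t$, and put $x_1=\theta$, $x_2=\theta+\delta e$ and $\ell=|\phi_t(x_1)-\phi_t(x_2)|$, with $\delta>0$ so small that $\ell<|\phi_t(x_1)|$.
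For large $r$, let $\eps=r^{-3}$ and
\[
f_0^i=(1-\eps)\pi+\eps\,\delta_{rx_i},\qquad i=1,2 .
\]
Then $W_2(f_0^i,\pi)\to0$ as $r\to\infty$, and $W_2(f_0^1,f_0^2)\le\sqrt\eps\,r\delta$.

By the invariance of $\pi$, $f^i_t=(1-\eps)\pi+\eps\,\mathrm{Law}(X^i_t)$, where $X^i$ solves~\eqref{eq:sde} with $C=\Cov(f^i_\cdot)$ and $X_0^i=rx_i$.
The drift of $X^i/r$ is uniformly Lipschitz and converges locally uniformly to $-\nabla V_\infty$, while its noise tends to zero.
Hence $X^i_t/r\to\phi_t(x_i)$ in $L^2$.

Let $\psi(u)=(\ell-|u-\phi_t(x_1)|)_+$ and $\psi_r(u)=r\psi(u/r)$.
The function $\psi$ vanishes near the origin and $\pi$ has Gaussian tails, so
\[
\frac{\|\psi_r\|_{L^2(f^i_t)}}{\sqrt\eps\,r}\longrightarrow\psi(\phi_t(x_i)).
\]
The limit is $\ell$ for $i=1$ and $0$ for $i=2$.
Since $\psi_r$ is $1$-Lipschitz, $W_2(f^1_t,f^2_t)\ge\|\psi_r\|_{L^2(f^1_t)}-\|\psi_r\|_{L^2(f^2_t)}$.
The Lipschitz constant is thus at least $\ell/\delta$, which tends to $\e^{-\lambda_\infty t}$ as $\delta\to0$.

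The last assertion follows from (a), (b) and Theorem~\ref{thm:main}(c).
\end{proof}

\begin{remark}[An unstable inverse problem]
Take $d=2$, $y=0$, $\Gamma=1$, $\Gamma_0=I$ and $\mathcal G(u)=(u_1^2-u_2^2)/\sqrt{1+|u|^2}$.
Then $u\cdot\nabla\Phi\ge|u|^2$, and away from the origin $r^{-2}\Phi(ru)$ converges smoothly to $|u|^2-2u_1^2u_2^2/|u|^2$. So \textup{(A1)} and \textup{(A3)} hold.
The Hessian of the limit at $(1,0)$ is $\diag(2,-2)$.
Since $\Phi$ is invariant under rotation by a right angle, $\Cov(\pi)$ is a multiple of $I$, and therefore $\lambda_\infty<0$.
Here $\Phi$ has a single critical point, and every solution with nondegenerate covariance converges exponentially to $\pi$.
Nevertheless, for every $\sigma>0$, \eqref{eq:main} fails for all bounded functions $\gamma$ if $K$ is required to be uniform on the classes $\cK(m,M)$.
\end{remark}

\begin{remark}[What is not covered]
We do not treat unbounded Hessians.
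We do not identify the optimal exponent under \textup{(A2)} alone, and we do not decide in general whether $\lambda_\infty$ is attained when $\lambda_\infty\le\lambda_1$.
The constants in Theorem~\ref{thm:main} depend on the dimension.
\end{remark}

\section{The noiseless equation and linear forward models}\label{sec:compl}

\subsection{Stability for the noiseless equation}

When $\sigma=0$, the dynamics is $\dot X=-C\nabla\Phi(X)$, and $\Phi(X_t)$ is nonincreasing.
Solutions concentrated near two different strict local minima stay apart, so Theorem~\ref{thm:main}(a) has no analogue.
For strongly convex potentials, the rate of the linear case persists.

\begin{proposition}[Algebraic stability]\label{prop:zero}
Let $\sigma=0$, and let $\Phi\in C^2$ be strongly convex with locally Lipschitz Hessian.
If $f_0^1,f_0^2$ are supported in $\{|u|\le R\}$ and $\Cov(f_0^i)\succeq m^{-1}I$, then
\[
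W_2(f^1_t,f^2_t)\le K(\Phi,m,R)\,(1+t)^{-1/2}\,W_2(f^1_0,f^2_0).
\]
\end{proposition}
\begin{proof}
After an affine change of variables, $\Phi(0)=0$, $\nabla\Phi(0)=0$ and $\nabla^2\Phi(0)=I$.
The supports remain in a fixed ball, on which $\rho I\preceq\nabla^2\Phi\preceq LI$ and $\nabla\Phi(u)=u+\xi(u)$ with $|\nabla\xi(u)|\le K|u|$.

\emph{Step 1: one solution.}
Let $r(t)$ be the essential supremum of $|X_t|$. Put $F=\E[\xi(X)(X-\E X)^T]$ and $A=C+F$, so that $|F|_F\le Kr\tr C$ and $\dot C=-CA-A^TC$.
Since $\rho\tr C\le\tr A\le L\tr C$, the matrix $C$ stays invertible, and
\begin{equation}\label{eq:inv}
\frac{\dd}{\dd t}\log\det C\le-2\rho\tr C,\qquad
\frac{\dd}{\dd t}C^{-1}=AC^{-1}+C^{-1}A^T=2I+FC^{-1}+C^{-1}F^T .
\end{equation}
For a unit vector $e$, the Cauchy--Schwarz inequality gives $|AC^{-1}e|\le L(\tr C)^{1/2}(e\cdot C^{-1}e)^{1/2}$. Hence
\begin{equation}\label{eq:invbound}
|C(t)^{-1}|^{1/2}\le K+L\int_0^t(\tr C)^{1/2}.
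\end{equation}
This first gives $|C^{-1}|\le K(1+t)^2$, and so $\int_0^t\tr C\le K\log(2+t)$ by~\eqref{eq:inv}.
Returning to~\eqref{eq:invbound}, we get $|C^{-1}|\le K(2+t)\log(2+t)$.
By strong convexity,
\begin{equation}\label{eq:descent}
\frac{\dd}{\dd t}\Phi(X)\le-2\rho\,|C^{-1}|^{-1}\Phi(X).
\end{equation}
Therefore $r(t)\le K(\log(2+t))^{-1/K}$, which tends to zero.

Now $\frac{\dd}{\dd t}\tr C\le-(2/d-Kr)(\tr C)^2$, so $\tr C\le K/(1+t)$.
Then~\eqref{eq:invbound} gives $|C^{-1}|\le K(1+t)$, and~\eqref{eq:descent} gives $r\le K(1+t)^{-c}$ for some $c\in(0,1)$.
Thus $|FC^{-1}|\le K(1+t)^{-c}$, and~\eqref{eq:inv} shows that, for $t\ge1$ and $|u|\le Kt^{-c}$,
\begin{equation}\label{eq:asym}
C^{-1}=2tI+O(t^{1-c}),\qquad C\,\nabla^2\Phi(u)=(2t)^{-1}I+O(t^{-1-c}).
\end{equation}
It follows that $r\le Kt^{-1/2}$ and $|F|\le Kt^{-3/2}$ for $t\ge1$.

\emph{Step 2: two solutions.}
Couple the data optimally, and set $D=\|X^1-X^2\|_{L^2}$ and $G=|C_1^{-1}-C_2^{-1}|$.
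Gr\"onwall's lemma gives $D+G\le KD(0)$ on $[0,1]$.
For $t\ge1$, Step~1 gives $|C_1-C_2|\le Kt^{-2}G$ and $|F_1-F_2|\le Kt^{-1}D$. By~\eqref{eq:asym} and~\eqref{eq:inv},
\[
\dot D\le\Big(-\frac1{2t}+Kt^{-1-c}\Big)D+Kt^{-5/2}G,\qquad \dot G\le KD+Kt^{-3/2}G .
\]
So $Y=t^{1/2}D+t^{-3/4}G$ satisfies $\dot Y\le K(t^{-1-c}+t^{-5/4})Y$, and hence $Y\le KD(0)$.
\end{proof}

\subsection{The best constant for linear forward models}

Let $\mathcal G$ be linear and $\sigma\ge0$.
After an affine change of variables, $\Phi(u)=|u|^2/2$ up to a constant, and we compute $W_2$ in these variables.
For $m,R>0$, let $\Lambda(t)$ be the $W_2$-Lipschitz constant of $f_0\mapsto f_t$ on the set of measures with $\Cov(f_0)\succeq m^{-1}I$ and $|\int u\,\dd f_0|\le R$.
No upper bound on the covariance is imposed.

\begin{proposition}[Two-sided bound]\label{prop:linear}
Let $\tau=(\e^{2\sigma t}-1)/\sigma$, with $\tau=2t$ if $\sigma=0$, and let $q=(1+\tau/m)^{-1/2}$. In every dimension,
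\[
\tfrac15\,\Lambda_0(t)\le\Lambda(t)\le\tfrac52\,\Lambda_0(t),\qquad\text{where}\quad\Lambda_0(t)=q+R\sqrt\tau\,q^2+\sqrt{\sigma\tau}\,q^3 .
\]
\end{proposition}
\begin{proof}
Let $S=\Cov(f_0)^{1/2}$ and $g(x)=(1+\tau x^2)^{-1/2}$.
By~\cite[Section~2]{CV}, $\Cov(f_t)=\e^{2\sigma t}S^2g(S)^2$.
Solving the linear SDE shows that $f_t$ is the law of
\[
g(S)X_0+\sqrt{\sigma\tau}\,Sg(S)Z,
\]
where $Z$ is a standard Gaussian vector independent of $X_0$.
For $x,y\ge m^{-1/2}$ we have
\[
g\le q,\qquad|g'|=\tau xg^3\le\sqrt\tau\,q^2,\qquad0\le(xg)'=g^3\le q^3,\qquad|g(x)-g(y)|\,y\le q|x-y| .
\]
For the last bound, write $(g(x)-g(y))y=g(x)(y-x)+(xg(x)-yg(y))$ and note that the two terms have opposite signs.

Couple the data optimally and use the same $Z$. With $W=W_2(f_0^1,f_0^2)$,
\[
W_2(f^1_t,f^2_t)\le qW+\big|(g(S_1)-g(S_2))S_2\big|_F+R\,\big|g(S_1)-g(S_2)\big|_F+\sqrt{\sigma\tau}\,\big|S_1g(S_1)-S_2g(S_2)\big|_F .
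\]
If $S_1e=xe$ and $S_2e'=ye'$, then $e\cdot(h(S_1)-h(S_2))e'=(h(x)-h(y))\,e\cdot e'$ for any function $h$.
Computing the Frobenius norms in the two eigenbases, we bound the last three terms by $\Lambda_0|S_1-S_2|_F$.
By~\eqref{eq:sqrt}, $\Lambda\le(1+\sqrt2)\Lambda_0$.

For the lower bound, consider Gaussian data with mean $\mu e_1$ and covariance $\diag(x^2,m^{-1},\dots,m^{-1})$.
On this family, $W_2$ is the euclidean distance in $(\mu,x)$.
The flow maps $(\mu,x)$ to $(g(x)\mu,\sqrt{1+\sigma\tau}\,xg(x))$, and the remaining variances do not depend on $(\mu,x)$.
Differentiating at $x=m^{-1/2}$ gives $\Lambda\ge q$ and $\Lambda\ge\sqrt{\sigma\tau}\,q^3$.
If $\tau>0$, differentiating in $x$ at $\mu=R$ and $x=\max(m^{-1/2},\tau^{-1/2})$ gives $\Lambda\ge R\tau xg(x)^3\ge R\sqrt\tau\,q^2/(2\sqrt2)$.
Hence $\Lambda_0\le(2+2\sqrt2)\Lambda$.
\end{proof}

\begin{remark}
In the original variables of~\cite{CV}, $m$ bounds the Hessian and the inverse initial covariances, $M$ bounds their inverses, and $R$ bounds the distances from the means to the minimizer.
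Using $\sqrt\tau\,q\le\sqrt m$ in the normalized variables, Proposition~\ref{prop:linear} gives~\eqref{eq:main} in the euclidean distance with
\[
K\gamma(t)=\tfrac52\,mM\big(1+\sqrt{\sigma mM}+m\sqrt M\,R\big)(1+\tau)^{-1/2}.
\]
For $\sigma\le1$, the bound in~\cite{CV} has the same time factor and the prefactor $C(d)(1+m^4M^4+m^4M^{7/2}R)$.
\end{remark}

\appendix
\section{Auxiliary technical results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The noise is additive, so the flow is pathwise $C^1$ in the initial point. This gives (i).
By interior parabolic regularity, $(r,x)\mapsto P_{r,t}\varphi(x)$ is a $C^{1,2}$ solution of the backward equation for $r<t$.
Thus $P_{r,t}\varphi(X_r)$ is a martingale with differential $\nabla P_{r,t}\varphi\cdot\sqrt{2C}\,\dd B_r$, and It\^o's isometry gives the identity in (ii).
The two inequalities in (ii) follow by applying (i) on $[q,t]$ and on $[s,q]$, respectively.

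If $C$ is constant, the semigroup is symmetric in $L^2(\pi)$ and its Dirichlet form is at least $\lambda_{\min}(C)\int|\nabla\varphi|^2\dd\pi$. This gives invariance and (v).
The logarithmic Sobolev inequality gives $c=c(V,a)>0$ such that, whenever $q-1=\e^{c(t-s)}(p-1)$,
\[
\|P_{s,t}g\|_q\le\|g\|_p\quad\text{if }p>1,\qquad\qquad\|P_{s,t}g\|_q\ge\|g\|_p\quad\text{if }p<1;
\]
see~\cite[Section~5.2]{BGL}.
All these statements are stable under composition, so they hold for piecewise constant $C$.
They pass to continuous $C$ by uniform approximation, since the solutions of~\eqref{eq:sde} then converge in $L^2$. This proves invariance, (iv) and (v).

For (iii) and (vi) we use coupling by change of measure, following Wang~\cite{WangBook}.
Let $\zeta$ be a deterministic $C^1$ curve on $[s,t]$, and put
\[
\beta=(2C)^{-1/2}\big(\dot\zeta+C(\nabla V(X+\zeta)-\nabla V(X))\big),\qquad
Z=\exp\Big(-\int_s^t\beta\cdot\dd B-\frac12\int_s^t|\beta|^2\dd r\Big).
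\]
Then $|\beta|\le K(|\dot\zeta|+|\zeta|)$. By Girsanov's theorem, $X+\zeta$ solves~\eqref{eq:sde} under the measure with density $Z$.

Take $t=s+1$, $X_s=x$ and $\zeta(r)=(s+1-r)(y-x)$.
Then $P_{s,s+1}g(y)=\E[Zg(X_{s+1})]$ and $\E Z^{p/(p-1)}\le\e^{K_p|x-y|^2}$, so H\"older's inequality gives (iii) for $t=s+1$.
Larger $t$ follow from Jensen's inequality.

Finally, take $\delta=1\wedge t$, $s=t-\delta$ and $\zeta(r)=\eps(r-s)e/\delta$, where $e$ is a unit vector.
Then $\E\varphi(X_t)=\E[Z\varphi(X_t+\eps e)]$.
The process $\beta/\eps$ is bounded by $K/\delta$ and converges pointwise as $\eps\to0$.
Differentiating at $\eps=0$, we obtain $\E[\partial_e\varphi(X_t)]=\E[\varphi(X_t)N_e]$, where $N_e$ is the stochastic integral of the limit and $\|N_e\|_{L^4}\le K\delta^{-1/2}$.
Therefore $\partial_ef_t=-\E[N_e\mid X_t=\cdot\,]\,f_t$ in the sense of distributions, which gives (vi).
\end{proof}

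\end{document}
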